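\documentclass[hidelinks,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\fZ}{{\mathfrak Z}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\newtheorem*{theo}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
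\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Violating rigid-analytic Hodge symmetry with one isogeny of degree $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petrov's theorem that smooth proper rigid-analytic varieties over $\bQ_p$ with smooth projective reduction can fail Hodge symmetry in every degree $\geq 3$. The asymmetry comes from dividing a power of a supersingular elliptic curve by one copy of $\alpha_p$.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge numbers of a compact K\"ahler manifold satisfy $h^{i,j}=h^{j,i}$. For smooth proper rigid-analytic varieties over a $p$-adic field this can fail, as the non-archimedean Hopf surface shows, so one looks for a substitute for the K\"ahler condition. Hansen and Li \cite{hl} asked whether projective reduction is such a substitute:

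\begin{que}
Suppose that a smooth proper rigid-analytic variety $X$ over a $p$-adic field has a formal model whose special fiber is projective. Must $h^{i,j}(X)$ equal $h^{j,i}(X)$?
\end{que}

They proved the equality for $i+j=1$. When the model is smooth it also holds for $i+j=2$, by Achinger \cite{a} and Petrov \cite{p}. Petrov showed that it can fail in all the remaining cases. The purpose of this note is to give a simpler proof of his theorem:

\begin{theo}[Petrov; Corollary \ref{maincor} below]
Let $p$ be a prime and let $i,j\geq 0$ be distinct integers with $i+j\geq 3$. There is a smooth proper formal scheme over $\bZ_p$ with projective special fiber whose generic fiber $X$ satisfies
$$\dim_{\bQ_p}H^j(X,\Omega^i_{X/\bQ_p})\neq\dim_{\bQ_p}H^i(X,\Omega^j_{X/\bQ_p}).$$
\end{theo}

Our formal scheme has geometrically connected special fiber and torsion-free Hodge cohomology, and it can be chosen to work for finitely many pairs $(i,j)$ at once.

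We keep the general plan of \cite{p}. One finds a cyclic group of order prime to $p$ acting on a formal abelian scheme with asymmetric invariants in degree $3$. One then makes the action free and takes the quotient, restricts scalars to $\bZ_p$, and reaches higher degrees by taking products. The difficulty lies in the first step. In \cite{p} the formal abelian scheme is a product of two factors. One is obtained from Honda--Tate theory and lifted by Grothendieck--Messing theory. The other comes from the theory of complex multiplication, with CM types whose existence is proved by contradiction. The only other version of the construction known to us, in Petrov's appendix to \cite{ab}, also rests on Honda--Tate theory and complex multiplication.

We replace this step by a formula. Let $E$ be a supersingular elliptic curve, let $l\geq5$ be a prime factor of $(p+2)(2p+1)$, and let $\zeta$ be a primitive $l$-th root of unity in characteristic $p$. The cyclic shift of coordinates acts on
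$$A=E^l/\{(u,\zeta u,\dots,\zeta^{l-1}u):u\in\alpha_p\}.$$
For $E^l$ both $H^0(\Omega^1)$ and $H^1(\cO)$ are the regular representation. Passing to $A$ replaces the eigenvalue $\zeta$ by $\zeta^p$ in the first, and $\zeta^p$ by $\zeta$ in the second. The choice of $l$ makes exactly one of the products $\zeta\cdot\zeta\cdot\zeta^p$ and $\zeta\cdot\zeta^p\cdot\zeta^p$ equal to $1$, and this is what breaks the symmetry in degree $3$.

The other steps become shorter too. The action lifts because a group of order $l$ acting on a set of $p$-power size has a fixed point. It is made free by a translation of an elliptic curve, so no complete intersections or Lefschetz theorems are needed. One calculation gives the whole asymmetry in degree $3$, whereas \cite{p} passes from $(3,0)$ to $(2,1)$ by the crystalline comparison theorem. Finally, products of curves of genus $0$ and $1$ replace a case analysis with hypersurfaces and iterated blow-ups. Apart from basic facts about abelian schemes and coherent cohomology, the one theorem we use is Grothendieck's: deformations of an abelian variety are unobstructed.

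Several of the tools are borrowed. Quotients of powers of $E$ by $\alpha_p$ go back to Oort \cite{o2} and Moret-Bailly \cite{mb}. Lemma \ref{lie} is an equivariant form of the computation of their Lie algebras in \cite{mb} and \cite{rs}, and changing the eigenvalues on a Lie algebra by an isogeny is familiar from the theory of CM liftings \cite[Chapter 4]{cco}. The translation is the classical device behind bielliptic surfaces; Li \cite{li} used it to construct liftings with different Hodge numbers. Working with the ring generated by Hodge polynomials, as we do at the end, is the point of view of \cite{ks}.

{\bf Notation.} The prime $p$ is fixed. For a finite field $k$ of characteristic $p$ put $W=W(k)$ and $W_n=W/p^n$. Formal schemes are $p$-adic, and $\fX_n$ is the reduction of $\fX$ modulo $p^n$. Products and differential forms are taken relative to the base. For a smooth proper formal scheme $\fX$ put
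$$h^{i,j}(\fX)=\rk H^j(\fX,\Omega^i),\qquad P_{\fX}(x,y)=\sum_{i,j} h^{i,j}(\fX)x^iy^j.$$
If a group $G$ acts on $\fX$, then $P^G_{\fX}$ is the polynomial formed in the same way from the ranks of $H^j(\fX,\Omega^i)^G$. For any polynomial $P$ we write $\Delta P=P(x,y)-P(y,x)$.

\section{Cyclic shift on a quotient by $\alpha_p$}

Fix a prime $l\geq 5$ dividing $(p+2)(2p+1)$. For $p=2$ take $l=5$. For odd $p$ the two factors are odd and greater than $3$, and they cannot both be powers of $3$ because $2(p+2)-(2p+1)=3$ is not divisible by $9$. So $l$ exists. The same identity shows that $l$ divides only one of the factors. Their product is $2$ modulo $p$ and $-1$ modulo $p+1$, so $l$ divides neither $p$ nor $p+1$. Hence:
\begin{equation}\label{lcondition}
\begin{gathered}
\textit{among the pairs }r,s\geq0\textit{ with }1\leq r+s\leq3\textit{ exactly one satisfies }l\mid pr+s,\\
\textit{and it is either }(1,2)\textit{ or }(2,1).
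\end{gathered}
\end{equation}

Let $G$ be a cyclic group of order $l$ with generator $\sigma$. Choose a supersingular elliptic curve $E$ over a finite field $k$ of characteristic $p$; such curves exist for every $p$ \cite[V.3--4]{sil}. The kernel of Frobenius on $E$ is isomorphic to $\alpha_p$. After enlarging $k$, we may fix a primitive $l$-th root of unity $\zeta\in k$ and a point $\xi\in E(k)$ of order $l$. In this section we prove:

\begin{pr}\label{key}
There is a formal abelian scheme $\fA$ over $W$ with an action of $G$ such that all $H^j(\fA,\Omega^i)$ are free $W$-modules and
$$\Delta P^G_{\fA}\equiv\pm(x-y)^3\pmod{(x,y)^4}.$$
\end{pr}

We let $\sigma$ act on Lie algebras by $d\sigma$, on cohomology by $\sigma^*$, and on dual abelian varieties by $\sigma^\vee$. No inverses are needed, since $G$ is commutative. For a representation $V$ of $G$ over $k$ put $[V]=\sum_a m_at^a\in\bZ[t]/(t^l-1)$, where $m_a$ is the multiplicity of $\zeta^a$ as an eigenvalue of $\sigma$. If $G$ acts on an abelian variety $C$ by group automorphisms, then
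\begin{equation}\label{hodgelie}
[H^0(C,\Omega^1)]=[\Lie C],\qquad [H^1(C,\cO)]=[\Lie C^\vee].
\end{equation}
Indeed, $\sigma^*$ on $H^0(C,\Omega^1)$ is the transpose of $d\sigma$, and $H^1(C,\cO)=\Lie C^\vee$ functorially in $C$.

\begin{lm}\label{lie}
Let $f:C\to D$ be a $G$-equivariant isogeny of abelian varieties over $k$. Suppose that its kernel is isomorphic to $\alpha_p$, with $\sigma$ acting as multiplication by $\zeta$. Then
$$[H^0(D,\Omega^1)]=[H^0(C,\Omega^1)]-t+t^p,\qquad [H^1(D,\cO)]=[H^1(C,\cO)]+t-t^p.$$
\end{lm}

\begin{proof}
Let $g=\dim C$. The kernel $L=\Lie(\ker f)$ of $df$ is a line with $[L]=t$, so $\coker df$ is a line as well. The relative Frobenius $F_C:C\to C^{(p)}$ kills $\ker f$. Thus $F_C=f'\circ f$ for an equivariant isogeny $f':D\to C^{(p)}$ of degree $p^{g-1}$. Cancelling $f$ in $f^{(p)}\circ F_C=F_D\circ f$ gives $f^{(p)}\circ f'=F_D$. Since Frobenius has zero differential, $df'$ induces an equivariant map of lines
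$$\coker df\longrightarrow\ker df^{(p)}=L\otimes_{k,\Fr}k.$$
This map is non-zero: otherwise $df'=0$, and $f'$ would factor through $F_D$, which has degree $p^g$. Therefore $[\coker df]=t^p$, and
\begin{equation}\label{liechange}
[\Lie D]=[\Lie C]-t+t^p.
\end{equation}

The kernel of $f^\vee:D^\vee\to C^\vee$ is canonically the Cartier dual of $\ker f$ \cite[\S15, Theorem 1]{mum}. The group $\alpha_p$ is self-dual by the pairing $(u,v)\mapsto\sum_{n<p}(uv)^n/n!$, under which multiplication by $\zeta$ is its own adjoint. So $f^\vee$ also satisfies the hypothesis of the lemma, and (\ref{liechange}) applied to it gives $[\Lie C^\vee]=[\Lie D^\vee]-t+t^p$. Now use (\ref{hodgelie}).
\end{proof}

\begin{lm}\label{lift}
Let $G$ act on an abelian variety $A$ over $k$ by group automorphisms. Then $A$ lifts, together with the action, to a formal abelian scheme $\fA$ over $W$. The modules $H^j(\fA,\Omega^i)$ are free, and
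$$\rk H^j(\fA,\Omega^i)^G=\dim_k\big(\Lambda^iH^0(A,\Omega^1)\otimes\Lambda^jH^1(A,\cO)\big)^G.$$
\end{lm}

\begin{proof}
For a local artinian $W$-algebra $R$ with residue field $k$, let $\Def(R)$ be the set of isomorphism classes of abelian schemes over $R$ equipped with an isomorphism $\iota$ from the special fiber to $A$. By Grothendieck's theorem \cite[Theorem 2.2.1]{o1}, the functor $\Def$ is pro-represented by a power series ring over $W$ in $g^2$ variables, where $g=\dim A$. Hence every fiber of $\Def(W_{n+1})\to\Def(W_n)$ has $|k|^{g^2}$ elements. The group $G$ acts compatibly on these sets by $\iota\mapsto\sigma\circ\iota$. Its orbits have size $1$ or $l$, and $l\neq p$, so the fiber over a fixed point contains a fixed point.

Starting from $A$, we obtain compatible lifts $\fA_n$ over $W_n$, to each of which $\sigma$ lifts. A homomorphism of abelian schemes over $W_n$ is determined by its special fiber \cite[Corollary 6.2]{git}. So the lifts of $\sigma$ are compatible with each other and satisfy $\sigma^l=1$. This defines $\fA$ with its action.

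The Hodge cohomology of an abelian scheme is locally free and commutes with base change \cite[Proposition 2.5.2]{bbm}. Hence $H^j(\fA,\Omega^i)=\varprojlim H^j(\fA_n,\Omega^i)$ is free, and its reduction modulo $p$ is $H^j(A,\Omega^i)=\Lambda^iH^0(A,\Omega^1)\otimes\Lambda^jH^1(A,\cO)$. Taking $G$-invariants commutes with reduction because $l$ is invertible in $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\sigma$ act on $E^l$ by $(e_0,\dots,e_{l-1})\mapsto(e_1,\dots,e_{l-1},e_0)$. Let $N$ be the image of
$$\alpha_p\to\alpha_p^l\subset E^l,\qquad u\mapsto(u,\zeta u,\dots,\zeta^{l-1}u).$$
Then $\sigma$ preserves $N$ and acts on it by $\zeta$. Put $A=E^l/N$, and let $\fA$ be a lift given by Lemma \ref{lift}. In both $H^0(E^l,\Omega^1)$ and $H^1(E^l,\cO)$ the element $\sigma$ permutes a basis cyclically, so both have class $\rho=1+t+\dots+t^{l-1}$. By Lemma \ref{lie},
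$$[H^0(A,\Omega^1)]=\rho-t+t^p,\qquad [H^1(A,\cO)]=\rho+t-t^p.$$

If $[V]=\sum m_at^a$, then $\sum_i[\Lambda^iV]x^i=\prod_a(1+xt^a)^{m_a}$. Moreover, $\dim V^G=m_0$ is the average of the values of $[V]$ at the complex $l$-th roots of unity. Lemma \ref{lift} therefore gives the following identity in $\bC[[x,y]]$:
$$P^G_{\fA}=\frac1l\sum_{z^l=1}R(z)Q(z),\qquad R(z)=\prod_{a=0}^{l-1}(1+xz^a)(1+yz^a),\qquad Q(z)=\frac{1+xz^p}{1+yz^p}\cdot\frac{1+yz}{1+xz}.$$
We compute modulo $(x,y)^4$. For $z\neq1$ we have $R(z)=(1+x^l)(1+y^l)\equiv1$, and for $z=1$ we have $Q(1)=1$. Thus
\begin{equation}\label{average}
P^G_{\fA}\equiv\frac{(1+x)^l(1+y)^l-1}{l}+\frac1l\sum_{z^l=1}Q(z).
\end{equation}
The first summand is symmetric in $x$ and $y$. To find the second, expand
$$Q(z)=\Big(1+(x-y)\sum_{r\geq1}(-y)^{r-1}z^{pr}\Big)\Big(1+(y-x)\sum_{s\geq1}(-x)^{s-1}z^{s}\Big).$$
Regard the two leading $1$'s as the terms $r=0$ and $s=0$. The $(r,s)$ term of the product has degree $r+s$ in $x,y$, and it survives averaging exactly when $l\mid pr+s$. By (\ref{lcondition}), the average of $Q(z)$ is congruent to $1+x(x-y)^2$ if $l\mid p+2$, and to $1+y(x-y)^2$ if $l\mid 2p+1$. Applying $\Delta$ gives $(x-y)^3$ in the first case and $-(x-y)^3$ in the second.
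\end{proof}

\begin{rem}
For $p=3$ we may take $l=5$. The eigenvalues $\zeta^a$ then have exponents $0,2,3,3,4$ on $H^0(A,\Omega^1)$ and $0,1,1,2,4$ on $H^1(A,\cO)$. Counting triples of exponents whose sum is divisible by $5$ gives invariants of dimensions $3,8,11,2$ in bidegrees $(3,0),(2,1),(1,2),(0,3)$, in agreement with (\ref{average}).
\end{rem}

\section{The example over $\bZ_p$}

Call a smooth proper formal scheme over $W$ or $\bZ_p$ {\it good} if its special fiber is projective and geometrically connected and all its Hodge cohomology modules are free. The formal scheme $\fA$ is good, and so are the $p$-adic completions of elliptic curves and of $\bP^1$ over these rings.

\begin{thm}\label{main}
For every $m\geq3$ there is a good formal scheme $\fX$ over $\bZ_p$ such that $h^{i,j}(\fX)\neq h^{j,i}(\fX)$ for all distinct $i,j\geq0$ with $3\leq i+j\leq m$.
\end{thm}

We need three standard operations, which are also used in \cite[\S4]{p}.

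\begin{lm}\label{ops}
Let $\fY$ and $\fZ$ be good formal schemes over the Witt vectors $W$ of a finite field $k$.

(i) The product $\fY\times\fZ$ is good, and its Hodge cohomology is the tensor product of those of the factors. In particular, $P_{\fY\times\fZ}=P_{\fY}P_{\fZ}$.

(ii) If $G$ acts on $\fZ$, freely on the special fiber, then $\fZ/G$ exists and is good, and $P_{\fZ/G}=P^G_{\fZ}$.

(iii) The Weil restriction $\Res_{W/\bZ_p}\fY$ exists and is good. Its Hodge polynomial is $(P_{\fY})^d$, where $d=[k:\bF_p]$.
\end{lm}

\begin{proof}
(i) There is no torsion, so the long exact sequence for multiplication by $p^n$ gives $H^j(\fY_n,\Omega^i)=H^j(\fY,\Omega^i)/p^n$, and likewise for $\fZ$. These modules are free over $W_n$. Apply the K\"unneth formula to $\fY_n\times\fZ_n$ and pass to the limit.

(ii) Every finite subset of $\fZ_n$ lies in an affine open, because this holds for the projective scheme $\fZ_1$ and affineness is insensitive to nilpotents. So the quotient $\fZ_n/G$ exists, and $\fZ_n\to\fZ_n/G$ is a finite \'etale $G$-torsor \cite[Expos\'e V, \S\S1--2]{sga1}. In particular, $\fZ_n/G$ is smooth and proper over $W_n$. These quotients are compatible as $n$ varies, since $l$ is invertible, and they define $\fZ/G$. Its special fiber is geometrically connected, and is projective because the norm of an ample line bundle is ample. For the quotient map $\pi$ we have $\Omega^i_{\fZ/G}=(\pi_*\Omega^i_{\fZ})^G$. As $\pi$ is finite and $l$ is invertible, $H^j(\fZ/G,\Omega^i)=H^j(\fZ,\Omega^i)^G$. This is a direct summand of a free module, hence free.

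(iii) As in (ii), every finite subset of $\fY_n$ lies in an affine open. So the Weil restriction of $\fY_n$ to $\bZ/p^n$ is a scheme \cite[\S7.6, Theorem 4]{blr}. Weil restriction commutes with base change, so these schemes define a formal scheme over $\bZ_p$. Since $W\otimes_{\bZ_p}W=\prod_{\tau\in\Gal(k/\bF_p)}W$, its base change to $W$ is the product of the $d$ conjugates $\tau^*\fY$. Each conjugate is good with Hodge polynomial $P_{\fY}$. Both goodness and the Hodge polynomial can be checked after the finite free base change $\bZ_p\to W$, so we conclude by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lift a Weierstrass equation of $E$ to get a formal elliptic curve $\fE$ over $W$. The point $\xi$ lifts to a section of the finite \'etale group $\fE[l]$. Let $\sigma$ act on $\fE$ as translation by this section. The action is free. It is trivial on $H^0(\fE,\cO)$ and $H^0(\fE,\Omega^1)$, and hence, by Serre duality, on all Hodge cohomology.

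Take $\fA$ from Proposition \ref{key} and let $G$ act diagonally on $\fA\times\fE$. By Lemma \ref{ops}, the formal scheme
$$\fT=\Res_{W/\bZ_p}\big((\fA\times\fE)/G\big)$$
is good, and $P_{\fT}=\big((1+x)(1+y)P^G_{\fA}\big)^d$. Since $P^G_{\fA}$ has constant term $1$, factoring the difference of $d$-th powers shows that $\Delta P_{\fT}$ is $\Delta P^G_{\fA}$ times a polynomial with constant term $d$. Hence
\begin{equation}\label{cubic}
\Delta P_{\fT}\equiv\pm d\,(x-y)^3\pmod{(x,y)^4}.
\end{equation}

Choose a formal elliptic curve $\fC$ over $\bZ_p$. For $a,b\geq0$ the formal scheme $\fX_{a,b}=\fT\times\fC^a\times(\bP^1)^b$ is good, and
$$\Delta P_{\fX_{a,b}}=S_{a,b}\cdot\Delta P_{\fT},\qquad\text{where }S_{a,b}=(1+x+y+xy)^a(1+xy)^b.$$
By the binomial theorem, the coefficient $\delta^{i,j}(a,b)=h^{i,j}(\fX_{a,b})-h^{j,i}(\fX_{a,b})$ of $x^iy^j$ is a polynomial in $a$ and $b$. We claim that this polynomial is non-zero whenever $i\neq j$ and $n=i+j\geq3$.

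The $\bZ$-span of the $S_{a,b}$ is a ring containing $xy$ and $x+y$, so it contains every symmetric polynomial in $\bZ[x,y]$. It is therefore enough to find one symmetric $S$ such that $x^iy^j$ occurs in $S\cdot\Delta P_{\fT}$. Take $S=(x-y)^{n-3}$ for odd $n$, and $S=(x-y)^{n-4}(x+y)$ for even $n$. By (\ref{cubic}), the degree $n$ part of $S\cdot\Delta P_{\fT}$ is $\pm d(x-y)^n$ or $\pm d(x-y)^{n-1}(x+y)$, respectively. The coefficient of $x^iy^j$ in it is
$$\pm d\binom{n}{j}\qquad\text{or}\qquad\pm d\,\frac{i-j}{n}\binom{n}{j}.$$
Neither is zero, which proves the claim.

Finitely many non-zero polynomials $\delta^{i,j}$ are simultaneously non-zero at some pair of non-negative integers $(a,b)$. Take $\fX=\fX_{a,b}$.
\end{proof}

\begin{cor}\label{maincor}
For every $m\geq3$ there is a smooth proper rigid-analytic variety $X$ over $\bQ_p$ that has a smooth formal model over $\bZ_p$ with projective special fiber and satisfies
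$$\dim_{\bQ_p}H^j(X,\Omega^i_{X/\bQ_p})\neq\dim_{\bQ_p}H^i(X,\Omega^j_{X/\bQ_p})$$
for all distinct $i,j\geq0$ with $3\leq i+j\leq m$.
\end{cor}

\begin{proof}
Let $\fX$ be as in Theorem \ref{main}. Its generic fiber $X$ is smooth and proper. A finite affine cover of $\fX$ induces an affinoid cover of $X$, and the \v{C}ech complex of $\Omega^i_X$ for this cover is that of $\Omega^i_{\fX}$ with $p$ inverted. Coherent sheaves on affine formal schemes and on affinoids are acyclic, so $H^j(X,\Omega^i)=H^j(\fX,\Omega^i)[1/p]$. This space has dimension $h^{i,j}(\fX)$.
\end{proof}

\begin{thebibliography}{SGA1}

\bibitem[Ach]{a} P.~Achinger, {\it Hodge symmetry for rigid varieties via log hard Lefschetz}, arXiv:2005.02246.

\bibitem[AB]{ab} N.~Addington and D.~Bragg, {\it Hodge numbers are not derived invariants in positive characteristic}, with an appendix by A.~Petrov, arXiv:2106.09949.

\bibitem[BBM]{bbm} P.~Berthelot, L.~Breen and W.~Messing, {\it Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

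\bibitem[BLR]{blr} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, {\it N\'eron models}, Springer, 1990.

\bibitem[CCO]{cco} C.-L.~Chai, B.~Conrad and F.~Oort, {\it Complex multiplication and lifting problems}, Math. Surveys Monogr. 195, Amer. Math. Soc., 2014.

\bibitem[HL]{hl} D.~Hansen and S.~Li, {\it Line bundles on rigid varieties and Hodge symmetry}, arXiv:1708.08506.

\bibitem[KS]{ks} D.~Kotschick and S.~Schreieder, {\it The Hodge ring of K\"ahler manifolds}, Compos. Math. 149 (2013).

\bibitem[Li]{li} S.~Li, {\it An example of liftings with different Hodge numbers}, arXiv:1805.11697.

\bibitem[MB]{mb} L.~Moret-Bailly, {\it Familles de courbes et de vari\'et\'es ab\'eliennes sur $\bP^1$, II. Exemples}, Ast\'erisque 86 (1981).

\bibitem[MFK]{git} D.~Mumford, J.~Fogarty and F.~Kirwan, {\it Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Mum]{mum} D.~Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

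\bibitem[Oo71]{o1} F.~Oort, {\it Finite group schemes, local moduli for abelian varieties, and lifting problems}, Compositio Math. 23 (1971), 265--296.

\bibitem[Oo75]{o2} F.~Oort, {\it Which abelian surfaces are products of elliptic curves?}, Math. Ann. 214 (1975), 35--47.

\bibitem[Pet]{p} A.~Petrov, {\it Rigid-analytic varieties with projective reduction violating Hodge symmetry}, arXiv:2005.02226.

\bibitem[RS]{rs} D.~R\"ossler and S.~Schr\"oer, {\it Moret-Bailly families and non-liftable schemes}, arXiv:2006.16775.

\bibitem[SGA1]{sga1} A.~Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sil]{sil} J.~H.~Silverman, {\it The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\end{thebibliography}

\end{document}
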